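# A short proof of the difference characterization of weighted Besov and Triebel–Lizorkin spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Choi, Lee, Seo and Woo characterized Besov and Triebel–Lizorkin spaces with Muckenhoupt weights and generalized smoothness by finite differences. We give a short proof of their full theorem. One direction follows from a single convolution identity. The other follows from Young's inequality, applied to the function in the Triebel–Lizorkin case and to the weight in the Besov case. The proof works under weaker smoothness assumptions, and these cannot be lowered in terms of the Muckenhoupt and reverse Hölder indices of the weight.

## 1. The theorem

We treat two cases together:

- $X=B$, with $1<p\le\infty$ and $1\le q\le\infty$;
- $X=F$, with $1<p,q<\infty$.

Let $w\in A_p(\mathbb R^d)$, with $w=1$ if $p=\infty$, and write $\|g\|=\|g\|_{L_p(w\,dx)}$. With $RH_r$ denoting the reverse Hölder class, put
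$$R_w=\inf\{\rho:w\in A_\rho\},\qquad \Gamma_w=\sup\{r:w\in RH_r\}.$$

For measurable $\phi:(0,\infty)\to(0,\infty)$ let $s_\phi(\lambda)=\sup_{t>0}\phi(\lambda t)/\phi(t)$. We write $\phi\in\mathcal I_o(\sigma,M)$ if $s_\phi(\lambda)=o(\lambda^\sigma)$ as $\lambda\to0$ and $s_\phi(\lambda)=o(\lambda^M)$ as $\lambda\to\infty$.

For a convolution kernel $\eta$ put $\eta_j(x)=2^{jd}\eta(2^jx)$. As usual, fix $\Phi\in\mathcal S$ with $\widehat\Phi=1$ on $\{|\xi|\le1\}$ and $\widehat\Phi=0$ on $\{|\xi|\ge2\}$, and let $\psi=\Phi-\Phi_{-1}$. For $f\in\mathcal S'$ set $f_0=\Phi*f$ and $f_j=\psi_j*f$ for $j\ge1$. The spaces $X=X^\phi_{p,q}(w)$ are defined by the norms
$$\|f\|_B=\|f_0\|+\Big(\sum_{j\ge1}\phi(2^j)^q\|f_j\|^q\Big)^{1/q},\qquad
\|f\|_F=\|f_0\|+\Big\|\Big(\sum_{j\ge1}\phi(2^j)^q|f_j|^q\Big)^{1/q}\Big\|.$$

Let $D_h^Lf(x)=\sum_{l=0}^L(-1)^{L-l}\binom Ll f(x+lh)$. For $H\in\{1,\infty\}$ define
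$$[f]_H=\begin{cases}\Big(\displaystyle\int_{|h|\le H}\phi(|h|^{-1})^q\,\|D_h^Lf\|^q\,\frac{dh}{|h|^d}\Big)^{1/q},&X=B,\\[3mm]
\Big\|\Big(\displaystyle\int_{|h|\le H}\phi(|h|^{-1})^q\,|D_h^Lf|^q\,\frac{dh}{|h|^d}\Big)^{1/q}\Big\|,&X=F.\end{cases}$$
Throughout, sums and integrals with exponent $q=\infty$ are read as suprema.

**Theorem 1.** *Let*
$$\sigma_B=\frac dp(R_w-1)+d\Big(\frac1{p\Gamma_w}-\frac1q\Big)_+,\qquad \sigma_F=d\Big(\frac{R_w}p-\frac1q\Big)_+.$$
*Suppose that $M>\sigma_X$, that $\phi\in\mathcal I_o(\sigma_X,M)$, and that $L\ge M$ is an integer. Then $X\subset L_p(w)\subset\mathcal S'$, and for every $f\in L_p(w)$,*
$$\|f\|_X\simeq\|f\|+[f]_1\simeq\|f\|+[f]_\infty .$$
*In particular, the three norms define the same space.*

### Previous results

For $w=1$ and $\phi(t)=t^\nu$ the theorem is classical [15]. The range $\nu>d(1/p-1/q)_+$ for $F$ goes back to Stein [14] when $q=2$; for general $q$ see Seeger [12] and Triebel [16, §3.5.3]. Hedberg and Netrusov [7] characterize a large axiomatic class of spaces by ball means of differences. The exponent $d(R_w/p-1/q)$ also occurs in the weighted Gagliardo–Sobolev inequalities of Hu, Li, Yang and Yuan [8].

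The main theorem of Choi, Lee, Seo and Woo [2, Theorem 1.5] is Theorem 1 with $L=\lceil M\rceil$ and with $\sigma_B,\sigma_F$ replaced by
$$\frac dp\Big(R_w+\frac1{\Gamma_w}-1\Big)\ \ge\ \sigma_B,\qquad \frac{dR_w}p\ >\ \sigma_F .$$
The class $\mathcal I_o(\sigma,M)$ grows as $\sigma$ decreases, so Theorem 1 contains their theorem.

The only earlier proof of their full statement that I know is the one in [2]. It establishes a weighted bound for shifted dyadic maximal operators by a covering argument, develops estimates for Peetre's maximal functions, and proves the equivalence of six auxiliary norms on each scale.

### What is new

The main contribution is the proof in Sections 2–5. It needs no shifted maximal operators, no Peetre maximal inequality, and no previously known characterization of the spaces. Its inputs are the textbook facts (T1)–(T3) below, all of which [2] also uses. The two scales need separate arguments in only one lemma.

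The $q$-dependent Besov threshold $\sigma_B$ and its optimality (Section 6) are new to my knowledge. In view of [7, 8], I make no such claim for $\sigma_F$.

The proof also avoids a difficulty in [2]. Lemma 4.5 there uses the vector-valued Peetre inequality with exponent $d/r$ for every $r<p/R_w$. That inequality also requires $r<q$, even for $w=1$ [3]. The argument below covers all $1<q<\infty$.

Several ingredients are borrowed:

- Division by a nonvanishing multiplier is the Tauberian device of Wiener and Shapiro [13]. See [4, 9] for its use with averaged differences.
- Our majorants are an elementary substitute for Peetre's [11].
- Replacing a weight by its local averages is standard; see for example [5].
- Combining doubling with the reverse Hölder inequality comes from [2].
- The summation in Section 5 is the classical one [15, §2.5].

## 2. Preliminaries

Let $\mathcal M$ be the Hardy–Littlewood maximal operator and let $P(x)=(1+|x|)^{-d-1}$. Balls are closed. For $v\ge0$ put
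$$E^u_\delta v(x)=\Big(\frac1{|B(x,\delta)|}\int_{B(x,\delta)}v^u\Big)^{1/u},\qquad E_\delta=E^1_\delta,\qquad E^\infty_\delta v(x)=\sup_{B(x,\delta)}v .$$
We use the following standard facts.

**(T1)** If $|\eta|\lesssim P$, then $|\eta_j*g|\lesssim P_j*|g|\lesssim\mathcal Mg$, uniformly in $j$ [6, §2.1].

**(T2)** For $w\in A_p$, the operator $\mathcal M$ is bounded on $L_p(w)$ [10]. It is also bounded on $L_p(w;\ell_q)$ if $1<p,q<\infty$ [1].

**(T3)** If $p<\infty$, then $R_w<p$ and $\Gamma_w>1$. For $\rho>R_w$ and $1\le r<\Gamma_w$, the doubling and reverse Hölder inequalities hold [6, §§7.1–7.2]:
$$E_{t\delta}w\lesssim t^{d(\rho-1)}E_\delta w\quad(t\ge1),\qquad E^r_\delta w\lesssim E_\delta w .$$

**Flat functions.** Call a measurable function $G\ge0$ *$\delta$-flat* if $G(x)\le2^{d+1}G(y)$ whenever $|x-y|\le\delta$. Since $P$ is $1$-flat, $P_j*|g|$ is $2^{-j}$-flat. In particular,
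$$\int P|g|\lesssim\inf_{B(0,1)}P*|g|\lesssim\|\mathcal Mg\|\lesssim\|g\|,$$
so $L_p(w)$ embeds continuously in $\mathcal S'$.

**The function $\phi$.** There are $a>\sigma_X$ and $b<L$ such that
$$s_\phi(\lambda)\lesssim\lambda^a\quad(\lambda\le1),\qquad s_\phi(\lambda)\lesssim\lambda^b\quad(\lambda\ge1).\tag{1}$$
To see this, choose $\Lambda>1$ with $s_\phi(1/\Lambda)<\Lambda^{-\sigma_X}$ and $s_\phi(\lambda)<\lambda^L$ for all $\lambda\ge\Lambda$. Define $a,b$ by $s_\phi(1/\Lambda)=\Lambda^{-a}$ and $s_\phi(\Lambda)=\Lambda^b$. By submultiplicativity, $s_\phi(\lambda)\le s_\phi(\lambda\Lambda^2)s_\phi(1/\Lambda)^2$, which is bounded on $[1/\Lambda,\Lambda]$. Factoring powers of $\Lambda$ out of $\lambda$ now gives (1). In particular, $\phi(t)\simeq\phi(t')$ when $t\simeq t'$.

**One notation for all the norms.** Let $\mu$ be normalized Lebesgue measure on the shell $Z=\{1/2<|z|\le1\}$. For a sequence of functions $U_k(x,z)$ on $\mathbb R^d\times Z$, indexed by $k\in\mathbb Z$, put
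$$N(U_k)=\begin{cases}\Big(\sum_k\int_Z\|U_k(\cdot,z)\|^q\,d\mu(z)\Big)^{1/q},&X=B,\\[2mm]
\Big\|\Big(\sum_k\int_Z|U_k(\cdot,z)|^q\,d\mu(z)\Big)^{1/q}\Big\|,&X=F.\end{cases}$$
Let $N_+$ be the same expression restricted to $k\ge0$. The shells $2^{-k}Z$ partition $\mathbb R^d\setminus\{0\}$, so the substitution $h=2^{-k}z$ gives
$$[f]_1\simeq N_+\big(\phi(2^k)D^L_{2^{-k}z}f\big),\qquad [f]_\infty\simeq N\big(\phi(2^k)D^L_{2^{-k}z}f\big).\tag{2}$$
Also $\|f\|_X\simeq N_+(\phi(2^j)f_j)$.

The functional $N$ is monotone in $|U_k|$, countably subadditive, and invariant under shifts of the index. Moreover, for functions $g_k$ of $x$ alone,
$$N(\mathcal Mg_k)\lesssim N(g_k),\qquad N\Big(\int_ZU_k\,d\mu\Big)\le N(U_k).\tag{3}$$
The first inequality is (T2). The second follows from Minkowski's and Hölder's inequalities.

Since $[f]_1\le[f]_\infty$, it suffices to prove
$$\|f\|_X\lesssim\|f\|+[f]_1\quad\text{for }f\in L_p(w),\qquad\quad \|f\|+[f]_\infty\lesssim\|f\|_X\quad\text{for }f\in X.$$

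## 3. Differences control the Littlewood–Paley norm

For $f\in L_p(w)$, average the differences over one shell:
$$T_kf=\int_ZD^L_{2^{-k}z}f\,d\mu(z)=(-1)^Lf+K_k*f .$$
Here $K$ is a fixed bounded function with compact support, which collects the terms $l=1,\dots,L$ of the difference. Thus $T_k$ has Fourier multiplier $m(2^{-k}\xi)$, where $m=(-1)^L+\widehat K$.

The function $m$ is smooth, and it tends to $(-1)^L$ at infinity by the Riemann–Lebesgue lemma. Fix an integer $n\ge1$ such that $m(2^n\xi)\ne0$ for $|\xi|\ge1/2$. Then $\widehat\eta(\xi)=\widehat\psi(\xi)/m(2^n\xi)$ defines a Schwartz function $\eta$. Taking Fourier transforms shows that
$$\psi_{k+n}*f=\eta_{k+n}*T_kf\qquad(k\in\mathbb Z).\tag{4}$$

By (T1), $|f_{k+n}|\lesssim\mathcal M(T_kf)$ for $k\ge0$. Hence (3) and (2) give
$$N_+\big(\phi(2^{k+n})f_{k+n}\big)\lesssim N_+\big(\phi(2^k)T_kf\big)\le N_+\big(\phi(2^k)D^L_{2^{-k}z}f\big)\simeq[f]_1 .$$
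The remaining terms $f_0,\dots,f_{n-1}$ satisfy $\|f_j\|\lesssim\|\mathcal Mf\|\lesssim\|f\|$. Therefore $\|f\|_X\lesssim\|f\|+[f]_1$.

## 4. Translating flat functions

**Lemma 2.** *Let $\theta>\sigma_X$, and let $G_j$ be $2^{-j}$-flat for each $j\in\mathbb Z$. Then*
$$N\big(G_j(x+t2^{-j}z)\big)\lesssim t^\theta N(G_j)\qquad(t\ge1).$$

*Proof.* By Young's convolution inequality, $E_\delta$ maps $L_r(dx)$ to $L_u(dx)$ with norm at most $|B(0,\delta)|^{1/u-1/r}$ whenever $1\le r\le u\le\infty$. On $B(x,t\delta)$, the function $E_\delta v$ depends only on the restriction of $v$ to $B(x,2t\delta)$. Applying Young's inequality to this restriction and normalizing gives
$$E^u_{t\delta}(E_\delta v)\lesssim t^{d(1/r-1/u)}E^r_{2t\delta}v .\tag{5}$$
Below we write $G=G_j$ and $\delta=2^{-j}$. All constants are independent of $j$ and $t$.

*Case $X=F$: apply (5) to $G$.* Since $\theta>\sigma_F$, we can choose $1<r<\min(q,p/R_w)$ with $d(1/r-1/q)\le\theta$. Flatness gives $G\lesssim E_\delta G$, so
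$$\Big(\int_ZG(x+t\delta z)^q\,d\mu(z)\Big)^{1/q}\lesssim E^q_{t\delta}(E_\delta G)(x)\lesssim t^\theta\big(\mathcal M(G^r)(x)\big)^{1/r}.$$
As $w\in A_{p/r}$ and $q/r>1$, the claim follows from (T2) on $L_{p/r}(w;\ell_{q/r})$.

*Case $X=B$: apply (5) to $w$.* For $p=\infty$ the claim follows from translation invariance. Let $p<\infty$ and put $u=\max(1,q/p)$. Since $\theta>\sigma_B$, we can choose $\rho>R_w$ and $r\in[1,u]$ with $r<\Gamma_w$ such that
$$d\Big(\rho-1+\frac1r-\frac1u\Big)\le p\theta .$$
Put $W=E_\delta w$. By (5), the reverse Hölder inequality and doubling, in that order,
$$E^u_{t\delta}W\lesssim t^{d(1/r-1/u)}E^r_{2t\delta}w\lesssim t^{d(1/r-1/u)}E_{2t\delta}w\lesssim t^{p\theta}W .$$
Flatness gives $G^p\simeq E_\delta(G^p)$. By Fubini's theorem, uniformly in $h$,
$$\|G(\cdot+h)\|^p\simeq\int G(y)^p\,W(y-h)\,dy .$$
Now use Hölder's inequality ($q\le pu$) and Minkowski's inequality in $L_u(\mu)$:
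$$\Big(\int_Z\|G(\cdot+t\delta z)\|^q\,d\mu(z)\Big)^{p/q}\lesssim\int G^p\,E^u_{t\delta}W\lesssim t^{p\theta}\int G^pW\simeq t^{p\theta}\|G\|^p .$$
Take $p$-th roots and then the $\ell_q$ norm in $j$. ∎

## 5. The Littlewood–Paley norm controls differences

Fix $\theta\in(\sigma_X,a)$. Let $g_j\in L_p(w)$, $j\in\mathbb Z$, have Fourier support in $\{|\xi|\le2^{j+1}\}$. The function $G_j=P_j*|g_j|$ is $2^{-j}$-flat, and $G_j\lesssim\mathcal Mg_j$.

With $\kappa=\Phi_2$ we have $g_j=\kappa_j*g_j$. Also $|\kappa|\lesssim P$, and the mean value theorem gives $|D^L_h\kappa|\lesssim|h|^LP$ for $|h|\le1$. Hence, for $z\in Z$,
$$|D^L_{t2^{-j}z}\,g_j(x)|\lesssim\begin{cases}t^LG_j(x),&0<t\le1,\\[1mm] \sum_{l=0}^LG_j(x+lt2^{-j}z),&t>1.\end{cases}$$
Apply Lemma 2 to the flat functions $\phi(2^j)G_j$, and then use (3). This gives
$$N\big(\phi(2^j)D^L_{t2^{-j}z}\,g_j\big)\lesssim N\big(\phi(2^j)g_j\big)\cdot\begin{cases}t^L,&t\le1,\\ t^\theta,&t>1.\end{cases}$$

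Now write $j=k+i$, so that $2^{-k}=2^i2^{-j}$ and $\phi(2^k)\le s_\phi(2^{-i})\phi(2^j)$. By subadditivity, shift invariance and (1),
$$\begin{aligned}
N\Big(\phi(2^k)\sum_j|D^L_{2^{-k}z}\,g_j|\Big)
&\le\sum_{i\in\mathbb Z}s_\phi(2^{-i})\,N\big(\phi(2^j)D^L_{2^i2^{-j}z}\,g_j\big)\\
&\lesssim\Big(\sum_{i\le0}2^{i(L-b)}+\sum_{i>0}2^{-i(a-\theta)}\Big)N\big(\phi(2^j)g_j\big)\\
&\lesssim N\big(\phi(2^j)g_j\big).
\end{aligned}\tag{6}$$

Finally, let $f\in X$. By (1),
$$\|f_j\|\lesssim\phi(2^j)^{-1}\|f\|_X\lesssim2^{-ja}\|f\|_X .$$
Since $a>0$, the series $\sum_{j\ge0}f_j$ converges absolutely in $L_p(w)$ and almost everywhere. Its sum is $f$, because its partial sums $\Phi_J*f$ tend to $f$ in $\mathcal S'$. Thus $\|f\|\lesssim\|f\|_X$, and for each $h$ we have $|D_h^Lf|\le\sum_{j\ge0}|D_h^Lf_j|$ almost everywhere.

Apply (6) with $g_j=f_j$ for $j\ge0$ and $g_j=0$ for $j<0$. By (2) we obtain $[f]_\infty\lesssim\|f\|_X$. This completes the proof of Theorem 1. ∎

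## 6. Two complements

Neither result in this section is needed for Theorem 1. The first recovers the homogeneous estimate [2, Theorem 1.6] in the larger range.

**Corollary 3.** *Under the hypotheses of Theorem 1, every $f\in X$ satisfies $[f]_\infty\simeq N(\phi(2^j)\,\psi_j*f)$, where $j$ runs over $\mathbb Z$.*

*Proof.* For "$\gtrsim$", argue as in Section 3, using (4) for all $k\in\mathbb Z$.

For "$\lesssim$", write $f=\Phi_J*f+\sum_{j>J}\psi_j*f$. When $2^J|h|\le1$, we have $|D_h^L(\Phi_J*f)|\lesssim(2^J|h|)^L\mathcal Mf$, which tends to $0$ almost everywhere as $J\to-\infty$. Hence $|D^L_hf|\le\sum_{j\in\mathbb Z}|D_h^L(\psi_j*f)|$ almost everywhere. Apply (6) with $g_j=\psi_j*f$. ∎

The second result shows that neither threshold can be replaced by a smaller nonnegative function of $d,p,q,R_w,\Gamma_w$. It does not address the endpoint, and it does not assert optimality for each individual weight.

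**Proposition 4.** *Let $p<\infty$, $1\le R<p$ and $1<\Gamma\le\infty$. There is a weight $w\in A_p$ with $R_w=R$ and $\Gamma_w=\Gamma$ such that the inequality $[f]_1\lesssim\|f\|_X$ fails whenever $\phi(t)=t^\nu$, $0<\nu<\sigma_X$ and $L\ge1$.*

*Proof.* **The weight.** Put $\alpha=d(R-1)$ and $\beta=d/\Gamma$. Fix a point $e$ with $|e|=3/4$, and let
$$v(x)=|x-e|^{-\beta},\qquad w(x)=|x|^\alpha v(x).$$
Recall that $|x|^{-\gamma}\in A_1$ for $0\le\gamma<d$, and that $w_1w_2^{1-\rho}\in A_\rho$ when $w_1,w_2\in A_1$ [6, Chapter 7]. It follows that $w\in A_\rho$ for every $\rho>R$.

For $1<r<\Gamma$ we have $v^r\in A_1$. So on every cube $Q$,
$$\Big(\frac1{|Q|}\int_Qw^r\Big)^{1/r}\lesssim\sup_Q|x|^\alpha\cdot\inf_Qv\lesssim\frac1{|Q|}\int_Q|x|^\alpha\,dx\cdot\inf_Qv\le\frac1{|Q|}\int_Qw .$$
Conversely, $w^{-1/(\rho-1)}$ is not integrable near $0$ if $1<\rho<R$, and $w^r$ is not integrable near $e$ if $r>\Gamma$. Thus $R_w=R$ and $\Gamma_w=\Gamma$.

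**The test functions.** Choose $\chi\in\mathcal S$ with Fourier support in $\{1<|\xi|<2\}$ and with $|\chi|\ge2$ on some ball $B(0,c)$. Let $f(x)=\chi(x/\delta)$, where $\delta=2^{-J}$ is small. Only $f_J$ and $f_{J+1}$ can be nonzero, and $|f|\lesssim\mathcal M\mathbf 1_{B(0,\delta)}$. By (T1) and (T2),
$$\|f\|_X\lesssim\delta^{-\nu}w(B(0,\delta))^{1/p}\simeq\delta^{-\nu+dR/p}.$$

Suppose $h\in Z$ and $|x+h|\le c\delta$. Then $|f(x+h)|\ge2$. For $l\ne1$ we have $|x+lh|\ge1/4$, so $f(x+lh)\to0$ uniformly as $\delta\to0$. Therefore $|D_h^Lf(x)|\ge1$ for small $\delta$.

If $X=F$, integrating over $0.6\le|x|\le0.9$ and $h\in B(-x,c\delta)$ gives $[f]_1\gtrsim\delta^{d/q}$.

If $X=B$, then $\|D_h^Lf\|^p\ge w(B(-h,c\delta))$ for $h\in Z$. This is $\gtrsim\delta^d$ for all such $h$, and $\gtrsim\delta^{d-\beta}$ when $|h+e|\le\delta$. Hence
$$[f]_1\gtrsim\delta^{d/p}\max\big(1,\delta^{d/q-\beta/p}\big).$$

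In both cases $[f]_1/\|f\|_X\gtrsim\delta^{\nu-\sigma_X}$, which tends to infinity as $\delta\to0$. ∎
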